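\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{label={(\alph*)}}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[tm]{Remark}

\title[The reverse isoperimetric inequality]{The reverse isoperimetric inequality via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Groman and Solomon that the area of a $J$-holomorphic curve with boundary in a compact Lagrangian submanifold controls its boundary length linearly. The proof consists of one integration by parts, applied to finitely many smooth functions that vanish on the Lagrangian. Like Duval's proof, it gives a bound independent of the genus and covers totally real boundary conditions. It needs no plurisubharmonic functions, no monotonicity formula and no coarea formula. The same argument yields the versions for real curves and for targets of bounded geometry.
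\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A consequence of the divergence theorem}\label{sec:sphere}
Let $\Sigma$ be a compact Riemann surface with a conformal metric, and let $u$ be a holomorphic map from $\Sigma$ to the unit sphere that sends $\partial\Sigma$ to the equator. Let $v:\Sigma\to[-1,1]$ be the height of $u$ above the equatorial plane, and let $\nu$ be the outward unit normal of $\partial\Sigma$. Since $u$ is conformal, $|\partial_\nu v|$ is the speed of $u|_{\partial\Sigma}$, and
\[
\Delta v\,dA=-2v\,dA_u,
\]
where $dA_u$ is the pulled back area element. If $u$ stays in the upper hemisphere, then $\partial_\nu v\leq0$, and the divergence theorem gives
\begin{equation}\label{eq:sphere}
\ell(u|_{\partial\Sigma})\leq 2\Area(u).
\end{equation}

In general $u|_{\partial\Sigma}$ may turn back, and then $\partial_\nu v$ changes sign. However, every smooth function $v$ that vanishes on $\partial\Sigma$ satisfies
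\begin{equation}\label{eq:flux}
\int_{\partial\Sigma}|\partial_\nu v|\,ds\leq\int_\Sigma|\Delta v|\,dA.
\end{equation}
So inequality~\eqref{eq:sphere} holds for all $u$. The point of this paper is that the known inequality~\eqref{eq:flux}, which takes a few lines to prove, gives the reverse isoperimetric inequality for an arbitrary target just as quickly.

\subsection{The compact case}
Throughout, manifolds and maps are smooth, Riemann surfaces are compact, and length and area are counted with multiplicity. Let $(M,J)$ be an almost complex manifold with a Riemannian metric $g$. A submanifold $L\subset M$, always without boundary, is \textbf{totally real} if $J\xi\notin TL$ for every non-zero $\xi\in TL$.

\begin{tm}\label{tm:main}
Let $L\subset M$ be compact and totally real. There is a constant $C=C(J,g,L)$ such that every $J$-holomorphic map $u:(\Sigma,\partial\Sigma)\to(M,L)$ satisfies
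\begin{equation}\label{eq:main}
\ell(u|_{\partial\Sigma};g)\leq C\Area(u;g).
\end{equation}
\end{tm}

This contains the theorem of Groman and Solomon~\cite[Theorem 1.1]{GS14}. In their setting, $J$ is tamed by a symplectic form $\omega$, the metric is the symmetrization $g_J$ of $\omega(\cdot,J\cdot)$, and $L$ is Lagrangian. They bound the length by
\[
f_1\Area(u;g_J)+g_1\genus(\Sigma_\C),
\]
where $\Sigma_\C$ is the double of $\Sigma$, and $f_1,g_1$ are homogeneous in $\omega$ of degrees $-\frac12$ and $\frac12$. A Lagrangian is totally real because $\omega(\xi,J\xi)>0$ for $\xi\neq0$. So we may take $g_1=0$ and let $f_1$ be the least $C\geq 0$ for which~\eqref{eq:main} holds. Replacing $\omega$ by $t\omega$ multiplies lengths by $t^{1/2}$ and areas by $t$, so this $f_1$ has the required homogeneity.

The form stated above, with totally real $L$ and no genus term, is due to Duval~\cite{Du16}. His is the simplest earlier proof known to us, and we compare it with ours in Section~\ref{sec:idea}.

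The real version~\cite[Theorem 1.2]{GS14} follows as well. Let $\phi$ be an involution of $M$ with $d\phi\circ J=-J\circ d\phi$. A \textbf{real curve} is a $J$-holomorphic map $u:\Sigma\to M$ from a closed Riemann surface with an anti-holomorphic involution $\psi$, such that $u\circ\psi=\phi\circ u$. Write $\Sigma_\R=\Fix(\psi)$.

\begin{tm}\label{tm:real}
If $M$ is compact, there is a constant $C=C(J,g,\phi)$ such that every real curve satisfies
\begin{equation}\label{eq:real}
\ell(u|_{\Sigma_\R};g)\leq C\Area(u;g).
\end{equation}
\end{tm}

\subsection{The general case}
As in~\cite{GS14}, bounds on the geometry can take the place of compactness. Write $\|\cdot\|$ for the supremum of the tensor norm induced by $g$. We call $(M,J,g)$ \textbf{$K$-bounded} if $g$ is complete and $J$-invariant, its injectivity radius is at least $1/K$, and
\[
\max\{\|R\|,\|J\|,\|\nabla J\|\}\leq K,
\]
where $R$ is the curvature. Since $|J|^2=\dim M$, this implies $K\geq1$ and $\dim M\leq K^2$. We call $L$ \textbf{$K$-bounded} if it is complete, its second fundamental form has norm at most $K$, and
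\begin{equation}\label{eq:angle}
\dist(J\xi,T_pL)\geq|\xi|/K,\qquad p\in L,\quad\xi\in T_pL.
\end{equation}
A submanifold $Y$ of a Riemannian manifold $X$ is \textbf{$\frac1K$-Lipschitz} if $\min\{1,d_Y\}\leq Kd_X$ on $Y\times Y$, where $d_Y=\infty$ between different components.

\begin{tm}\label{tm:general}
There is a constant $C=C(K)$ with the following property. Let $M$ and $L$ be $K$-bounded, and let $u:(\Sigma,\partial\Sigma)\to(M,L)$ be $J$-holomorphic.
\begin{enumerate}
\item\label{it:a} If $L$ is $\frac1K$-Lipschitz, then inequality~\eqref{eq:main} holds.
\item\label{it:b} Let $\Sigma$ be connected. Give it a conformal metric of constant curvature $0$ or $\pm1$ with geodesic boundary, of area $1$ in the flat case. If $\partial\Sigma$ and every component of $L$ are $\frac1K$-Lipschitz, then
\[
\ell(u|_{\partial\Sigma};g)\leq C\big(\Area(u;g)+\genus(\Sigma_\C)\big).
\]
\end{enumerate}
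\end{tm}

\begin{tm}\label{tm:generalreal}
If $M$ is $K$-bounded and $\phi$ is an isometry, then inequality~\eqref{eq:real} holds for every real curve, with $C$ depending only on $K$.
\end{tm}

These results recover Theorems 1.4 and 1.5 of~\cite{GS14}, with bounds on fewer derivatives. In the real symplectic setting, $\phi$ is automatically an isometry of $g_J$. Condition~\eqref{eq:angle} needs a comment, since it does not appear in~\cite[Theorem 1.4]{GS14}. That theorem rests on the estimates of~\cite{GS16}, where it is assumed that $M$ and $L$ are complete and that $J$ is compatible with $\omega$ along $L$. Then $JTL\perp TL$, so~\eqref{eq:angle} holds. The possibility of weakening compatibility to an angle bound is raised in the introduction of~\cite{GS16}.

We do not treat the diameter estimate of~\cite{GS14}, nor its intermediate theorem on abstract thick thin measures.

\subsection{An example}
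Condition~\eqref{eq:angle} cannot simply be dropped, even for Lagrangian $L$ and tame $J$. Let $M=\C/\Z\times\C\times\C/\Z$, with coordinates $(z=x+iy,w,\zeta)$ and the standard K\"ahler structure $(J,\omega_0)$. For $\epsilon>0$ put
\[
\omega=\omega_0+\epsilon^{-1}\re(dw\wedge dz).
\]
The second term is closed and vanishes on complex lines. So $\omega$ is symplectic, it tames $J$, and $g_J$ is the standard flat metric.

For a positive integer $N$, consider the annulus
\[
\Sigma=\{\sin2\pi Nx\leq y\leq2\}\subset\C/\Z.
\]
Choose a biholomorphism $\sigma$ from $\Sigma$ to a cylinder $\{0\leq\im\zeta\leq m\}\subset\C/\Z$ that takes the lower boundary to $\{\im\zeta=0\}$. By monotonicity of the modulus, $1\leq m\leq3$. Let $L$ be the union of
\[
\{w=\epsilon(y-\sin2\pi Nx),\ \im\zeta=0\}\quad\text{and}\quad\{w=\epsilon(y-2),\ \im\zeta=m\}.
\]
On either component $\omega$ restricts to $dx\wedge dy+dy\wedge dx=0$, so $L$ is Lagrangian. If $\epsilon$ is small enough in terms of $N$, then $L$ is $\frac12$-Lipschitz and its second fundamental form has $C^2$ norm at most $1$. So all hypotheses of Theorem~\ref{tm:general}\ref{it:a} other than~\eqref{eq:angle} hold with $K=3$. Yet the holomorphic annulus $u(z)=(z,0,\sigma(z))$ has boundary in $L$, area $2+m\leq5$, and boundary length at least $4N$.

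\subsection{Idea of the proof}\label{sec:idea}
We replace the height function of Section~\ref{sec:sphere} by any compactly supported function $F$ on $M$ that vanishes on $L$, and put $v=F\circ u$. The Cauchy--Riemann equation says two things about $v$. In the interior, $\Delta v\,dA$ is the pullback of a fixed $2$-form on $M$, so it is bounded by a multiple of the area element of $u$. On the boundary, $\partial_\nu v=-dF(J\xi)$, where $\xi$ is the velocity of $u|_{\partial\Sigma}$. Since $J\xi$ points out of $L$, finitely many functions $F$ suffice to control $|\xi|$. Adding up inequality~\eqref{eq:flux} for these functions proves the theorem.

The original proof~\cite{GS14} combines the gradient and cylinder inequalities with a thick thin partition of the hypograph of the derivative along the boundary. Duval~\cite{Du16} replaced this by a short argument modeled on Lelong's. He constructs a strictly $J$-plurisubharmonic function $\rho$ near $L$, vanishing on $L$, whose square root is also $J$-plurisubharmonic. This requires coordinates in which $J$ is standard along $L$, an estimate of the singular Levi form of $\sqrt\rho$, and a correction term. He then proves a monotonicity formula for the area in $\{\rho\leq r^2\}$, and recovers the boundary length as $r\to0$ by the coarea formula. The extensions to polygons in~\cite{Ab21,CHN23} follow his method.

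Our argument shares with Duval's the use of Stokes' theorem for the pullback of a function vanishing on $L$. However, it asks nothing of the sign of a Levi form, and so each of the steps just listed disappears.

Inequality~\eqref{eq:flux} is not ours. For Euclidean domains it is proved, under minimal regularity, by Brezis and Ponce~\cite{BP08}. The proof below is a variant of Kato's device~\cite{Ka72} of testing $\Delta v$ against a smoothed sign of $v$. We shift the argument of the smoothed sign so that on the boundary it picks out the sign of $\partial_\nu v$.

Section~\ref{sec:flux} proves inequality~\eqref{eq:flux}, and Section~\ref{sec:proof} proves Theorem~\ref{tm:main}. These two sections use only calculus. Section~\ref{sec:app} deduces the other three theorems.

\section{Bound on the normal derivative}\label{sec:flux}

\begin{lm}\label{lm:flux}
Let $\Sigma$ be a compact Riemannian surface with boundary, and let $v:\Sigma\to\R$ be a smooth function that vanishes on $\partial\Sigma$. Then
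\[
\int_{\partial\Sigma}|\partial_\nu v|\,ds\leq\int_\Sigma|\Delta v|\,dA.
\]
\end{lm}

\begin{proof}
Extend $\partial_\nu v$ to a smooth function $w$ on $\Sigma$. For $k>0$ put
\[
h=\tanh(kw-k^3v).
\]
Then $|h|\leq1$, and $h=\tanh(kw)$ on $\partial\Sigma$. Completing the square gives
\[
\langle\nabla h,\nabla v\rangle=(1-h^2)\big(k\langle\nabla w,\nabla v\rangle-k^3|\nabla v|^2\big)\leq\frac{|\nabla w|^2}{4k}.
\]
So the divergence theorem for the vector field $h\nabla v$ yields
\[
\int_{\partial\Sigma}w\tanh(kw)\,ds\leq\int_\Sigma|\Delta v|\,dA+\frac1{4k}\int_\Sigma|\nabla w|^2\,dA.
\]
As $k\to\infty$, the integrand on the left increases to $|w|=|\partial_\nu v|$, and the last term tends to zero.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

For a function $F$ on an almost complex manifold, write $d^cF=-dF\circ J$. On a Riemann surface $(\Sigma,j)$ with a conformal metric, we have $dd^cv=\Delta v\,dA$, and $\partial_\nu v=d^cv(\tau)$ for the unit tangent $\tau=j\nu$ of $\partial\Sigma$.

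\begin{proof}[\textbf{Proof of Theorem~\ref{tm:main}}]
Let $\xi\in TL$ be a unit vector. Since $J\xi\notin TL$, there is a compactly supported function $F$ on $M$ with $F|_L=0$ and $|dF(J\xi)|>1$. Indeed, take a multiple of a suitable coordinate function in a submanifold chart and cut it off. The inequality is an open condition on $\xi$, and the unit tangent bundle of $L$ is compact. So there are finitely many compactly supported functions $F_\alpha$ vanishing on $L$ such that
\begin{equation}\label{eq:span}
|\xi|\leq\sum_\alpha|dF_\alpha(J\xi)|,\qquad\xi\in TL.
\end{equation}

Give $\Sigma$ any conformal metric, and put $v_\alpha=F_\alpha\circ u$. Then $v_\alpha$ vanishes on $\partial\Sigma$. The equation $du\circ j=J\circ du$ gives $d^cv_\alpha=u^*d^cF_\alpha$. Evaluating this identity on $\tau$, and taking its exterior derivative, we obtain respectively
\begin{equation}\label{eq:CR}
\partial_\nu v_\alpha=-dF_\alpha(J\,du(\tau)),\qquad|\Delta v_\alpha|\,dA\leq\big(|dd^cF_\alpha|\circ u\big)\,dA_u.
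\end{equation}
Now apply~\eqref{eq:span} with $\xi=du(\tau)$. By~\eqref{eq:CR} and Lemma~\ref{lm:flux},
\[
\ell(u|_{\partial\Sigma};g)\leq\sum_\alpha\int_{\partial\Sigma}|\partial_\nu v_\alpha|\,ds\leq\sum_\alpha\int_\Sigma|\Delta v_\alpha|\,dA\leq C\Area(u;g),
\]
where $C=\sup_M\sum_\alpha|dd^cF_\alpha|$.
\end{proof}

\begin{rem}
Duval's theorem includes the refinement that, for small $r$, the length is at most $C/r$ times the area of the part of $u$ in the $r$-neighborhood $U_r$ of $L$. To obtain it, multiply each $F_\alpha$ by a cutoff function that equals $1$ near $L$, is supported in $U_r$, and has first and second derivatives of size $O(r^{-1})$ and $O(r^{-2})$. Inequality~\eqref{eq:span} is unaffected. Since $F_\alpha=O(r)$ on $U_r$, the new forms $dd^cF_\alpha$ are $O(r^{-1})$, and they are supported in $U_r$.
\end{rem}

\section{Applications}\label{sec:app}

\subsection{Real curves}

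\begin{proof}[\textbf{Proof of Theorem~\ref{tm:real}}]
The set $L=\Fix(\phi)$ is a compact submanifold whose tangent spaces are the $+1$ eigenspaces of $d\phi$. Since $J$ carries these to the $-1$ eigenspaces, $L$ is totally real. The set $\Sigma_\R$ is a finite disjoint union of embedded circles, and $u$ maps it to $L$. Cutting $\Sigma$ along $\Sigma_\R$ produces a $J$-holomorphic curve with boundary in $L$, with the same area as $u$, and with boundary length $2\ell(u|_{\Sigma_\R};g)$. Apply Theorem~\ref{tm:main} to this curve.
\end{proof}

\subsection{Uniform choice of the functions}
In Section~\ref{sec:proof}, compactness served only to produce the functions $F_\alpha$. We now produce them from bounds on the geometry. We use the following standard consequence of the existence of harmonic coordinates. Write $|\cdot|_e$ for the Euclidean norm and $D_r$ for the open Euclidean ball of radius $r$ about the origin.

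\begin{tm}[\cite{JK82,An90}]\label{tm:charts}
There are $r_0,C_0>0$, depending only on $K$, such that each point of a $K$-bounded manifold $M$ is the center of a chart with image $D_{r_0}$ in which
\[
\tfrac12|\cdot|_e\leq|\cdot|_g\leq2|\cdot|_e,\qquad|\partial_lg_{ij}|\leq C_0.
\]
\end{tm}

\begin{lm}\label{lm:uniform}
Let $M$ and $L$ be $K$-bounded, and let $L$ be $\frac1K$-Lipschitz. There is a locally finite family of functions $F_\alpha$ on $M$ that vanish on $L$ and satisfy inequality~\eqref{eq:span} as well as
\begin{equation}\label{eq:uniform}
\sum_\alpha\big(|dF_\alpha|+|dd^cF_\alpha|\big)\leq A,
\end{equation}
where $A$ depends only on $K$.
\end{lm}

\begin{proof}
In this proof, all bounds depend only on $K$. Fix $p\in L$ and take the chart of Theorem~\ref{tm:charts} centered at $p$. After a rotation, we write its coordinates as $(x,y)$ with $T_pL=\{y=0\}$.

The Christoffel symbols are bounded, so the Euclidean second fundamental form of $L$ is bounded. Hence, wherever $L$ is a graph $y=P(x)$ with $|DP|\leq1$, we have a bound $|D^2P|\leq C_1$. Near $p$ it is such a graph, with $P(0)=0$ and $|DP(x)|\leq C_1|x|_e$. By completeness of $L$, the graph continues with these estimates over the whole ball
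\[
|x|_e<r_1:=\min\{1,r_0/2,1/(2C_1)\}.
\]
A path in $L$ that starts at $p$ and leaves this graph has length at least $r_1/2$.

Put $r=r_1/(12K)$. If $q\in L\cap D_{3r}$, then $d_M(p,q)<r_1/(2K)$, so the Lipschitz condition gives $d_L(p,q)<r_1/2$. Thus $L\cap D_{3r}$ lies in the graph. Fix a cutoff function $\beta$ equal to $1$ on $D_{2r}$ and compactly supported in $D_{3r}$. The functions
\[
F_{p,i}=2K\beta\cdot(y_i-P_i(x)),
\]
extended by zero, vanish on $L$. Their first two derivatives are bounded, as is $\nabla J$. So $dF_{p,i}$ and $dd^cF_{p,i}$ are bounded.

Let $q\in L$ satisfy $d_M(p,q)<r$, so that $q\in D_{2r}$. Let $\xi\in T_qL$, and write $J\xi=(a,b)$ in our coordinates. The vector $(a,DP\,a)$ is tangent to $L$ at $q$, so condition~\eqref{eq:angle} gives
\[
|\xi|\leq K|(0,b-DP\,a)|_g\leq2K|b-DP\,a|_e\leq\sum_i|dF_{p,i}(J\xi)|.
\]

Finally, let $p$ range over a maximal subset of $L$ whose points are at least $r$ apart in $M$. The open balls of radius $r$ about these points cover $L$, which proves~\eqref{eq:span}. The support of $F_{p,i}$ lies within distance $6r$ of $p$. For any $z\in M$, the points $p$ with $d_M(p,z)<7r$ lie in the ball $D_{14r}$ of the chart centered at $z$, and their Euclidean distances are at least $r/2$. So their number is bounded. This proves local finiteness and~\eqref{eq:uniform}.
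\end{proof}

\subsection{The non-compact theorems}

\begin{proof}[\textbf{Proof of Theorem~\ref{tm:general}}]
For part~\ref{it:a}, use the functions of Lemma~\ref{lm:uniform} in the second paragraph of the proof of Theorem~\ref{tm:main}. Only finitely many $v_\alpha$ are non-zero, and we obtain~\eqref{eq:main} with $C=A$.

We turn to part~\ref{it:b}. If $\partial\Sigma$ is connected, it maps to a single component of $L$, and part~\ref{it:a} applies. So assume $\partial\Sigma$ has at least two components. Then $\genus(\Sigma_\C)=1-\chi(\Sigma)\geq1$. The area of $\Sigma$ is $1$ in the flat case and $-2\pi\chi(\Sigma)$ in the hyperbolic case. In both cases it is at most $2\pi\genus(\Sigma_\C)$.

For each component $\gamma$ of $\partial\Sigma$, put
\[
\theta_\gamma=\max\{0,1-2Kd_\Sigma(\cdot,\gamma)\},\qquad U_\gamma=\{\theta_\gamma>0\}.
\]
By the Lipschitz condition, distinct components of $\partial\Sigma$ are at least $1/K$ apart. So the sets $U_\gamma$ are pairwise disjoint, and $U_\gamma\cap\partial\Sigma=\gamma$. Let $v$ be a smooth function vanishing on $\gamma$. In the proof of Lemma~\ref{lm:flux}, replace $h\nabla v$ by the Lipschitz vector field $\theta_\gamma h\nabla v$. The divergence acquires the term $h\langle\nabla\theta_\gamma,\nabla v\rangle$, and we obtain
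\begin{equation}\label{eq:localflux}
\int_\gamma|\partial_\nu v|\,ds\leq\int_{U_\gamma}\big(|\Delta v|+2K|\nabla v|\big)\,dA.
\end{equation}

Apply Lemma~\ref{lm:uniform} to the component of $L$ containing $u(\gamma)$, and sum inequality~\eqref{eq:localflux} over the functions $v_\alpha=F_\alpha\circ u$. Since $g$ is $J$-invariant, $u$ is weakly conformal. Let $\lambda\geq0$ be its stretch factor, so that $dA_u=\lambda^2dA$ and $|\nabla v_\alpha|\leq\lambda\,|dF_\alpha|\circ u$. By~\eqref{eq:span}, \eqref{eq:CR} and~\eqref{eq:uniform},
\[
\ell(u|_\gamma;g)\leq A\int_{U_\gamma}(\lambda^2+2K\lambda)\,dA\leq A\int_{U_\gamma}\big((1+K)\lambda^2+K\big)\,dA.
\]
Summing over $\gamma$ gives
\[
\ell(u|_{\partial\Sigma};g)\leq A(1+K)\Area(u;g)+2\pi AK\genus(\Sigma_\C).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{tm:generalreal}}]
Since $\phi$ is an isometry, $L=\Fix(\phi)$ is complete and totally geodesic, and the two eigenspaces of $d\phi$ along $L$ are orthogonal. So $JTL\perp TL$, and $L$ is $K$-bounded. Two points of $L$ at distance less than $1/K$ in $M$ are joined by a unique minimizing geodesic, which $\phi$ must fix pointwise. So $d_L=d_M$ for such pairs, and $L$ is $\frac1K$-Lipschitz. Cut $\Sigma$ along $\Sigma_\R$ as in the proof of Theorem~\ref{tm:real}, and apply Theorem~\ref{tm:general}\ref{it:a}.
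\end{proof}

\end{document}
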